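\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\K}{\mathcal K}

\title{Short Proofs of Results on the Bahri--Xu Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Work of Bahri and Xu on sign-changing solutions of the Yamabe equation led
to a conjectured inequality for $p$ points of $\R^m$. Chen, Ge, Jia and Lu
gave two equivalent forms of the conjecture and treated the cases $m=1$ and
$p=4,5$. We give short, self-contained proofs of all these results. One
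rescaling replaces the induction and the estimates behind the equivalences.
The case $m=1$ follows by considering the largest partial sum of a sequence,
and the cases $p=4,5$ by considering one facet of a convex hull.
\end{abstract}

\maketitle

\section{Introduction}

Stereographic projection turns the Yamabe equation on $\Sph^3$ into
\[
  \Delta\phi+\phi^5=0\quad\text{in }\R^3.
\]
A sum of $p$ highly concentrated solutions, centred at different points,
solves this equation approximately. Bahri and Xu \cite{BX07} studied the
associated functional near such sums, with the aim of proving a Morse Lemma
at infinity for solutions that may change sign. Interactions of opposite
signs can then cancel, and to control the cancellation they proposed the
following inequality.

\begin{conj}\label{conj}
Let $p\ge2$ and $m\ge1$. For distinct $x_1,\dots,x_p\in\R^m$, let $A$ be the
$p\times p$ matrix with zero diagonal and off-diagonal entries
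$|x_i-x_j|^{-1}$. There exists $c(p,m)>0$ such that, for all such points and
all $U=(u_1,\dots,u_p)^{\mathrm T}\in\R^p$,
\begin{equation}\label{eq:conj}
  |AU|^2+\max_{1\le i\le p}
  \Bigl|U^{\mathrm T}\frac{\partial A}{\partial x_i}U\Bigr|
  \ge c(p,m)\sum_{i\ne j}\frac{u_j^2}{|x_i-x_j|^2}.
\end{equation}
\end{conj}

We call a finite family of distinct points $x_j$ carrying real
\emph{charges} $u_j$ a \emph{system}. Its \emph{potential} and \emph{field}
at $x_i$ are
\[
  P_i=\sum_{j\ne i}\frac{u_j}{|x_i-x_j|},\qquad
  F_i=\sum_{j\ne i}\frac{x_i-x_j}{|x_i-x_j|^3}\,u_j.
\]
In this notation \eqref{eq:conj} reads $I_1\ge c(p,m)I_2$, where
\[
  I_1=\sum_iP_i^2+2\max_i|u_iF_i|,\qquad
  I_2=\sum_{i\ne j}\frac{u_j^2}{|x_i-x_j|^2}.
\]

\begin{rmk}
Bahri and Xu posed the problem for $m=3$. The formulation in every dimension
is that of Chen, Ge, Jia and Lu \cite{CGJL}.
\end{rmk}

The case $p=2$ is immediate, and Xu \cite{Xu05} settled $p=3$. The main
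results of \cite{CGJL} are Theorems~\ref{thm:A} and~\ref{thm:B} below,
together with the case $m=1$ for every $p$ and the cases $p=4,5$ for every
$m$. Our purpose is to give simpler proofs of all four statements. No result
of the papers cited here is assumed.

Section~\ref{sec:2} contains the proof of the first equivalence.

\begin{thm}\label{thm:A}
Fix $m\ge1$ and $p_0\ge4$. Conjecture~\ref{conj} is true for all
$4\le p\le p_0$ if and only if, for all $4\le p\le p_0$ and all distinct
$x_1,\dots,x_p\in\R^m$, the only solution $U\in\R^p$ of
\begin{equation}\label{eq:flat}
  P_i=0,\qquad u_iF_i=0,\qquad 1\le i\le p,
\end{equation}
is $U=0$.
\end{thm}

In Section~\ref{sec:3} we derive the second equivalence and then the special
cases (Theorems~\ref{thm:m1} and~\ref{thm:p45}).

\begin{thm}\label{thm:B}
Fix $m\ge1$ and $p_0\ge4$. Conjecture~\ref{conj} is true for all
$4\le p\le p_0$ if and only if, for all $4\le p\le p_0$ and all distinct
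$y_1,\dots,y_p$ on the unit sphere $\Sph^m\subset\R^{m+1}$, the only real
solution of
\begin{equation}\label{eq:sphere}
  \sum_{j\ne i}\frac{y_i-y_j}{|y_i-y_j|^3}\,v_j=0,\qquad 1\le i\le p,
\end{equation}
is $v_1=\dots=v_p=0$.
\end{thm}

What makes Theorem~\ref{thm:A} nontrivial is that the points may cluster at
many different scales. In \cite{CGJL} this is handled by induction on $p$,
starting from Xu's theorem, with two long lemmas that estimate the
interaction between clusters. We instead take a single limit, at the smallest
scale on which some charge is not negligible. At that scale the charges that
collide disappear, and those that escape to infinity only add a constant to
the potential.

Rescaling around a well-chosen point is a standard device of blow-up
analysis. From \cite{CGJL} we keep three ideas: the Kelvin transform,
including its use for a point at infinity; the observation that on a sphere
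the field determines the potential; and the comparison of distance ratios
that ends the case $p=5$.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:2}

We shall show that a failure of the conjecture produces a system of the
following kind.

\begin{defn}
A system is \emph{balanced} if it has at least two points, all its charges
are non-zero, and $P_i=0$, $F_i=0$ for every $i$.
\end{defn}

A balanced system has at least four points. Indeed $AU=0$, whereas
$A=(a_{ij})$ has determinant $-a_{12}^2\ne0$ for two points and
$2a_{12}a_{13}a_{23}\ne0$ for three.

The equations $P_i=0$, $F_i=0$ are preserved by similarities, and by passing
to a larger ambient space or to an affine subspace containing the points. By
the case $w=0$ of the next lemma, they are also preserved by the Kelvin
transform
\[
  \K_N(x)=N+\frac{x-N}{|x-N|^2}.
\]

\begin{lem}\label{lem:kelvin}
Let $w\in\R$, and let $(x_j,u_j)_{1\le j\le q}$ be a system in $\R^n$ with
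\[
  P_i+w=0,\qquad F_i=0,\qquad 1\le i\le q.
\]
Let $N\in\R^n\setminus\{x_1,\dots,x_q\}$. Place the charges
$v_j=u_j/|x_j-N|$ at the points $y_j=\K_N(x_j)$ and, if $w\ne0$, one more
charge $v_0=w$ at $y_0=N$. Then all the potentials $P_i'$ and fields $F_i'$
of the new system vanish.
\end{lem}

\begin{proof}
Translate so that $N=0$, and fix $1\le i\le q$. For $y=\K_0(x)$ we have
$|y|=1/|x|$ and $|y-y_j|=|x-x_j|/(|x||x_j|)$. Hence, for $x$ near $x_i$,
\[
  \frac{w}{|y|}+\sum_{\substack{1\le j\le q\\ j\ne i}}\frac{v_j}{|y-y_j|}
  =|x|\Biggl(w+\sum_{\substack{1\le j\le q\\ j\ne i}}
  \frac{u_j}{|x-x_j|}\Biggr).
\]
At $x_i$ the bracket has value $w+P_i=0$ and gradient $-F_i=0$. Since $\K_0$
is a diffeomorphism of $\R^n\setminus\{0\}$, the left side and its gradient
vanish at $y_i$. That is, $P_i'=0$ and $F_i'=0$.

If $w\ne0$, the index $0$ remains. Pairing the terms $(i,j)$ and $(j,i)$
gives the classical action--reaction and virial identities
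\[
  \sum_{i=0}^qv_iF_i'=0,\qquad
  \sum_{i=0}^qv_iP_i'=2\sum_{i=0}^qv_i\langle y_i,F_i'\rangle.
\]
The first yields $F_0'=0$, and then the second yields $P_0'=0$.
\end{proof}

\begin{prop}\label{prop:limit}
If Conjecture~\ref{conj} fails for $(p,m)$, then $\R^m$ contains a balanced
system of at most $p$ points.
\end{prop}

\begin{proof}
Take a sequence of $p$-point systems with $U\ne0$ and $I_1/I_2\to0$. We omit
the sequence index and pass to subsequences freely. Put
\[
  d_j=\min_{i\ne j}|x_i-x_j|,
\]
and multiply $U$ by a scalar so that $\max_j|u_j|/d_j=1$. Then $I_2\le p^2$,
so $I_1\to0$. Thus
\begin{equation}\label{eq:small}
  P_i\to0,\qquad u_iF_i\to0,\qquad 1\le i\le p.
\end{equation}

\emph{Choice of scale.} We may assume that every $u_j/d_j$ converges. Call
$j$ \emph{active} if the limit is non-zero; at least one index is active.
Along a subsequence and after relabelling, $1$ is an active index with the
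smallest $d_j$ among the active indices, and $x_2$ is a nearest neighbour
of $x_1$. The substitution
$(x_j,u_j)\mapsto\bigl((x_j-x_1)/d_1,\,u_j/d_1\bigr)$ changes none of the
quantities $P_i$, $u_iF_i$, $u_j/d_j$. So we may assume that
\begin{equation}\label{eq:scale}
  x_1=0,\qquad |x_2|=d_1=1,\qquad d_j\ge1\ \text{ for all active }j.
\end{equation}
Now $|u_j|\le d_j\le\max(1,|x_j|)$ for all $j$. Along a subsequence, the
active indices therefore split into two sets $S$ and $T$ such that
\[
  x_j\to\bar x_j,\quad u_j\to\bar u_j\quad(j\in S),\qquad
  |x_j|\to\infty,\quad \frac{u_j}{|x_j|}\to w_j\quad(j\in T),
\]
with $\bar x_j$, $\bar u_j$, $w_j$ finite. We have $1\in S$ and $2\notin T$.
For $j\in S$, the bound $d_j\ge1$ shows that the points $\bar x_j$ are
distinct and that $|\bar u_j|\ge\lim|u_j|/d_j>0$. Put $w=\sum_{j\in T}w_j$.

\emph{Passage to the limit.} Let $i\in S\cup\{2\}$, so that $x_i$ is bounded,
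and let $j\notin S$, $j\ne i$. Then
\begin{equation}\label{eq:terms}
  \frac{u_j}{|x_i-x_j|}\longrightarrow
  \begin{cases}
    0   &\text{if $j$ is not active, since }|x_i-x_j|\ge d_j,\\
    w_j &\text{if $j\in T$, since }|x_i-x_j|/|x_j|\to1.
  \end{cases}
\end{equation}
If $S=\{1\}$, this gives $P_1\to w$ and $P_2\to\bar u_1+w$, which contradicts
\eqref{eq:small} because $\bar u_1\ne0$. Hence $|S|\ge2$.

Now let $i\in S$. Then $u_j/|x_i-x_j|^2\to0$ in both cases of
\eqref{eq:terms}, since $|x_i-x_j|\ge d_i\ge1$ in the first and
$|x_i-x_j|\to\infty$ in the second. Also $F_i\to0$ by \eqref{eq:small},
because $\bar u_i\ne0$. So the potentials and fields of the system
$(\bar x_j,\bar u_j)_{j\in S}$ satisfy
\[
  \bar P_i+w=\lim P_i=0,\qquad \bar F_i=\lim F_i=0,\qquad i\in S.
\]
Lemma~\ref{lem:kelvin} turns it into a balanced system in $\R^m$. A point is
added only if $w\ne0$, in which case $T$ is non-empty. The number of points
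is thus at most $|S|+|T|\le p$.
\end{proof}

Since balanced systems have at least four points, the proposition already
proves the conjecture for $p\le3$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A non-zero solution of \eqref{eq:flat} has $I_1=0<I_2$, so it violates the
conjecture for the same $p$. Conversely, if the conjecture fails for some
$p\le p_0$, Proposition~\ref{prop:limit} gives a balanced system of $q$
points with $4\le q\le p_0$. Its charges form a non-zero solution of
\eqref{eq:flat}, with $q$ in place of $p$.
\end{proof}

\section{The spherical condition and special cases}\label{sec:3}

We first transfer the problem to the sphere. For
$N=(0,\dots,0,1)\in\R^{m+1}$, the map $\K_N$ sends $\R^m\times\{0\}$ into the
sphere of centre $N/2$ and radius $1/2$. By Lemma~\ref{lem:kelvin} with
$w=0$, followed by a similarity, a balanced system in $\R^m$ therefore gives
one on $\Sph^m$ with the same number of points.

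\begin{proof}[Proof of Theorem~\ref{thm:B}]
If the conjecture fails for some $p\le p_0$, then
Proposition~\ref{prop:limit} and this transfer give a balanced system of $q$
points on $\Sph^m$ with $4\le q\le p_0$. Its charges form a non-zero solution
of \eqref{eq:sphere}, with $q$ in place of $p$.

Conversely, a non-zero solution of \eqref{eq:sphere} is a system on $\Sph^m$
with every $F_i=0$. Since $2\langle y_i,y_i-y_j\rangle=|y_i-y_j|^2$, we also
have $P_i=2\langle y_i,F_i\rangle=0$. Apply Lemma~\ref{lem:kelvin} with $w=0$
and $N\in\Sph^m\setminus\{y_1,\dots,y_p\}$. The new points lie in a
hyperplane, which we identify with $\R^m$, and the new system has
$I_1=0<I_2$.
\end{proof}

\subsection{Case 1. $m=1$}

On a line, charges with sum zero cannot be in equilibrium unless they all
vanish.

\begin{lem}\label{lem:neutral}
Let $x_1<\dots<x_q$ and $z_1,\dots,z_q$ be real numbers such that
\[
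  \sum_jz_j=0,\qquad
  \sum_{j\ne i}\frac{x_i-x_j}{|x_i-x_j|^3}\,z_j=0\quad(1\le i\le q).
\]
Then $z_1=\dots=z_q=0$.
\end{lem}

\begin{proof}
Suppose not. The step function $\sigma(t)=\sum_{x_j\le t}z_j$ vanishes
outside $[x_1,x_q)$, but not identically. After changing all the signs if
necessary, we may choose $k<q$ with
\[
  M:=\sigma(x_k)=\max\sigma>0.
\]
Multiply the $i$-th equation by $z_i$ and sum over $i\le k$. The terms with
$i,j\le k$ cancel in pairs, leaving
\begin{align*}
  0=-\sum_{i\le k<j}\frac{z_iz_j}{(x_j-x_i)^2}
  &=-\sum_{i\le k<j}z_iz_j\int_{-\infty}^{x_i}\int_{x_j}^{\infty}
     \frac{6\,dt\,ds}{(t-s)^4}\\
  &=6\int_{-\infty}^{x_k}\int_{x_{k+1}}^{\infty}
     \frac{\bigl(M-\sigma(s)\bigr)\bigl(M-\sigma(t)\bigr)}{(t-s)^4}\,dt\,ds.
\end{align*}
The last step uses $\sum_{s<x_i\le x_k}z_i=M-\sigma(s)$ and
$\sum_{x_k<x_j\le t}z_j=\sigma(t)-M$. The final integrand is non-negative,
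and it is positive for $s<x_1$, $t>x_q$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:m1}
No balanced system lies on a line or on a circle. Consequently,
Conjecture~\ref{conj} is true for $m=1$ and every $p$.
\end{thm}

\begin{proof}
A Kelvin transform about an unoccupied point of a circle sends the rest of
the circle to a line. By Lemma~\ref{lem:kelvin}, it is enough to exclude a
balanced system $(x_j,u_j)$ in $\R$. Choose $(\alpha,\beta)\ne(0,0)$ so that
the numbers $z_j=(\alpha+\beta x_j)u_j$ have sum zero. For every $i$,
\[
  \sum_{j\ne i}\frac{x_i-x_j}{|x_i-x_j|^3}\,z_j
  =(\alpha+\beta x_i)F_i-\beta P_i=0.
\]
By Lemma~\ref{lem:neutral} all the $z_j$ vanish. So $\alpha+\beta x$ has at
least two zeros, which is impossible. The second assertion follows from
Proposition~\ref{prop:limit}.
\end{proof}

\begin{rmk}
The argument for $m=1$ in the arXiv version of \cite{CGJL} is a trigonometric
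computation on the unit circle. One step takes the real inner product of
$y_s$ with $\sum_{k\ne s}\operatorname{sgn}(k-s)(y_k-y_s)|y_k-y_s|^{-2}w_k$
and moves the coefficients $w_k$ outside. Those coefficients are complex, and
we have not been able to justify the step. The proof above is independent of
that computation.
\end{rmk}

\begin{rmk}
By Lemma~\ref{lem:neutral}, the skew-symmetric matrix with off-diagonal
entries $(x_i-x_j)/|x_i-x_j|^3$ has a kernel of dimension at most one, so its
Pfaffian is non-zero when $q$ is even. This non-vanishing was conjectured by
Albouy and Moeckel \cite{AM00} in their study of collinear central
configurations. Positivity of such Pfaffians is the subject of work by
Ferrario \cite{Fe20,Fe26} and, for convex kernels, by Johnson \cite{Jo26}. We
have not compared the proof of the lemma with theirs, and we claim no
priority for it.
\end{rmk}

\subsection{Case 2. $p=4,5$}

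Working on the sphere lets us treat both values of $p$ and all dimensions
together.

\begin{thm}\label{thm:p45}
Conjecture~\ref{conj} is true for $p=4,5$ and every $m$.
\end{thm}

\begin{proof}
Otherwise, Proposition~\ref{prop:limit} and the transfer to the sphere give a
balanced system $(y_j,v_j)$ of at most five points on $\Sph^m$. By
Theorem~\ref{thm:m1} they do not lie on a circle, so their convex hull has
dimension at least three. Any facet of it contains at least three of the
points. Hence there is an affine function $\ell$ that vanishes at three or
more of the points and is positive at the remaining one or two.

Whenever $\ell(y_i)=0$, applying the linear part of $\ell$ to $F_i=0$ gives
\[
  \sum_{j:\ \ell(y_j)>0}\frac{\ell(y_j)\,v_j}{|y_i-y_j|^3}=0.
\]
No term is zero, so there are exactly two terms, say $j=1,2$. It follows that
$v_1v_2<0$ and
\[
  |y_i-y_1|=\kappa\,|y_i-y_2|\quad\text{for all }i\ge3,\qquad
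  \kappa=\Bigl(-\frac{\ell(y_1)v_1}{\ell(y_2)v_2}\Bigr)^{1/3}>0.
\]
The charges $v_i$ with $i\ge3$ therefore cancel in $\kappa P_1-P_2$, and
\[
  0=\kappa P_1-P_2=\frac{\kappa v_2-v_1}{|y_1-y_2|}.
\]
This contradicts $v_1v_2<0$.
\end{proof}

\end{document}
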